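\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\ic}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lin}{L^{\mathrm{in}}}
\newcommand{\Lout}{L^{\mathrm{out}}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Large population limit of the spectrum of killed\\ birth-and-death processes with cyclic competition}
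\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study birth-and-death processes for any number of interacting species, with carrying capacity $K$, killed when one species disappears. For a single species, Chazottes, Collet and M\'el\'eard proved that the spectrum of the generator converges to a superposition of discrete spectra attached to the fixed points of the limiting differential equation. We show that this principle fails from three species on. We find what replaces it when the differential equation has a dissipative heteroclinic cycle, as in the May--Leonard model. In a half-plane, all eigenvalues but a bounded number are given, up to an error $K^{-\varepsilon}$, by an explicit quantization rule in which local eigenvalues appear as poles of Gamma functions. The eigenvalues fill a whole vertical line, with a density proportional to $\log K$. When the other fixed points are repulsive enough, the spectral gap is equivalent to an explicit constant times $(\log K)^{-3}$. The same results hold when killing is replaced by immigration. Convergence to equilibrium then takes a time of order $(\log K)^3$, with a profile given by a theta function.
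\end{abstract}

\tableofcontents

\section{Introduction, heuristics, and main result}

\subsection{The context}

Consider $J$ species with sizes $n=(n_1,\dots,n_J)$. Species $j$ gains an individual at rate $n_jb_j(n/K)$ and loses one at rate $n_jd_j(n/K)$. As $K\to\infty$, the density $x=n/K$ follows, on bounded time intervals, the equation
\begin{equation}\label{ode}
\dot x_j=F_j(x)=x_jf_j(x),\qquad f_j=b_j-d_j .
\end{equation}
We treat two models together, and denote the generator by $L_K$ in both cases.
\begin{itemize}
\item In the \emph{killed model}, the state space is $\Z_{>0}^J$ and the process is killed at the first extinction of a species.
\item In the \emph{open model}, the state space is $\Z_{\ge0}^J$ and the birth rates are $(n_j+\alpha)b_j(n/K)$, where $\alpha>0$ is a fixed immigration parameter.
\end{itemize}

For the killed model with $J=1$, Chazottes, Collet and M\'el\'eard \cite{CCM23} found the limit of the spectrum. It is the union of the spectrum of a branching process, attached to the fixed point $0$, and that of an Ornstein--Uhlenbeck process, attached to the stable fixed point. In particular the gap has a positive limit. Zhou \cite{Z} found the limit of the gap under a strong Allee effect, and it is again a minimum of local quantities. Both works rely on reversibility, which is lost in general when $J\ge2$. For multitype processes with an attracting fixed point, one knows a lower bound of order $1/\log K$ on the rate of convergence to quasi-stationarity \cite{CCM19}, and a cutoff \cite{BBL}.

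It is natural to ask whether the limiting spectrum of a community is always a superposition of local spectra. From three species on, \eqref{ode} can have a robust heteroclinic cycle: each species is displaced by the next, as in the rock--paper--scissors game. The basic example is the model of May and Leonard \cite{ML},
\begin{equation}\label{ML}
b_j=1,\quad d_j=x_j+\mathsf a\,x_{j+1}+\mathsf b\,x_{j+2}\quad(j\in\Z/3\Z),\qquad 0<\mathsf a<1,\quad \mathsf a+\mathsf b>2 .
\end{equation}
We show that such a cycle creates a continuum in the limiting spectrum, and we locate the corresponding eigenvalues one by one.

Several ingredients have a history. That noise gives a heteroclinic cycle a logarithmic period was explained by Stone and Holmes \cite{SH}, and Bakhtin \cite{Ba} gave a rigorous theory for diffusions on that time scale. The random delay of an invasion is described in \cite{BHKK}. Complex eigenvalues of a noisy heteroclinic oscillator were computed numerically in \cite{TL}, and extinction in stochastic May--Leonard models is studied in \cite{BT}. The closest spectral results that we know concern Schr\"odinger operators, for which hyperbolic fixed points also lead to quantization rules with Gamma functions and logarithmic spacings \cite{CP,BFRZ}. Our method is probabilistic.

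\subsection{Notations}

We write $|x|=\sum_j|x_j|$. Species $j$ is \emph{present} at $x$ if $x_j>0$, and \emph{absent} otherwise. A set of densities is identified with the set of states whose density it contains. Operators act on $\ell^\infty$, or on $\ell^\infty_w$, whose norm is $\sup|\phi|/w$. Eigenvalues are counted with algebraic multiplicity. The positive constants $c,C,\varepsilon$ do not depend on $K$ and may change from line to line, and $K$ is always large.

\subsection{Heuristics}

Take the killed model and let $\Pi(n)=n_1\cdots n_J$. With $\mathbf e_j$ the unit vectors, a direct computation gives
\begin{equation}\label{conj}
\Pi^{-1}L_K(\Pi\phi)=\sum_j\Big[(n_j+1)b_j\,\big(\phi(\cdot+\mathbf e_j)-\phi\big)+(n_j-1)d_j\,\big(\phi(\cdot-\mathbf e_j)-\phi\big)+f_j\phi\Big].
\end{equation}
This is the size-biasing familiar for branching processes \cite{LPP}. In the variables $n_j-1$, the right side is the generator of an open model with $\alpha=2$, plus a potential. We therefore set
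\[
\alpha=2,\quad V=\sum_jf_j\quad\text{in the killed model},\qquad V=0\quad\text{in the open model}.
\]

Let $E$ be a hyperbolic fixed point. Let $\chi(E)$ be the sum of the real parts of the unstable eigenvalues of the Jacobian matrix restricted to the species present at $E$. The linearized process leaves $E$, or is killed, at the rate
\begin{equation}\label{rhoE}
\rho(E)=\chi(E)+\alpha\sum_{j\text{ absent}}f_j(E)^+-V(E).
\end{equation}
In the killed model this equals $\chi(E)+\sum_{j\text{ absent}}|f_j(E)|$.

Suppose now that \eqref{ode} has a cycle $\cC$ of saddles $E_i$, $i\in\Z/m\Z$. At $E_i$ a single absent species $j_i$ can invade, with growth rate $r_i=f_{j_i}(E_i)>0$. Let $\gamma_i$ be the orbit from $E_{i-1}$ to $E_i$. We fix its time origin by requiring that its coordinate $j_{i-1}$ be equivalent to $\e^{r_{i-1}t}$ as $t\to-\infty$.

Along $\gamma_i$ the next invader is rare. Its size is a linear birth-and-death process with immigration. At time $t$ it has a Poisson law with random mean $M_i(t)W$, where $W$ is a Gamma variable of shape $\alpha$ and
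\begin{equation}\label{Mi}
M_i(t)=\int_{-\infty}^tb_{j_i}(\gamma_i(s))\exp\Big(\int_s^tf_{j_i}(\gamma_i(s'))\dd s'\Big)\dd s,\qquad A_i=\lim_{t\to\infty}\e^{-r_it}M_i(t).
\end{equation}
So the visit to $E_i$ lasts about $r_i^{-1}\log(K/(A_iW))$. Put $V_i=V(E_i)$ and
\[
B_i=\int_{-\infty}^0\big(V(\gamma_i(t))-V_{i-1}\big)\dd t+\int_0^\infty\big(V(\gamma_i(t))-V_i\big)\dd t .
\]
If successive visits are independent, the mean of $\exp\int(V-z)\dd t$ over one turn is
\begin{equation}\label{Phi}
\Phi_K(z)=\prod_{i=1}^m\frac{\e^{B_i}}{\Gamma(\alpha)}\Big(\frac{A_i}K\Big)^{(z-V_i)/r_i}\,\Gamma\Big(\frac{z+\rho(E_i)}{r_i}\Big),
\end{equation}
since $\rho(E_i)=\alpha r_i-V_i$. An eigenvalue should thus solve $\Phi_K(z)=1$. The local eigenvalues $-\rho(E_i)-kr_i$, $k\ge0$, which are of the type found in \cite{CCM23}, are the poles of $\Phi_K$. The dependence on $K$ is through the factor $K^{-\tau(z+\rho_*)}$, where
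\begin{equation}\label{rhostar}
\tau=\sum_{i=1}^m\frac1{r_i},\qquad \rho_*=-\frac1\tau\sum_{i=1}^m\frac{V_i}{r_i}.
\end{equation}
Hence the solutions accumulate on the line $\Re z=-\rho_*$.

\subsection{Main result}

Our assumptions (H1)--(H4) are given in Section \ref{sec:ass}, and are in force throughout. They say mainly that contraction dominates expansion at each $E_i$, that $\rho_*<\rho(E_i)$, and that the rest of the recurrent dynamics is a finite set $\cE$ of hyperbolic fixed points. Let $\rho_\cE=\min_{E\in\cE}\rho(E)$.

\begin{theorem}[Quantization of the spectrum]\label{main}
In both models there are $\delta,\varepsilon>0$ and an integer $N_0$ such that the following holds for large $K$. Let
\[
Z_K=\{z:\ |\Re z+\rho_*|<3\delta,\ \Phi_K(z)=1\},\qquad \mathbb H=\{z:\ \Re z\ge-\rho_*-\delta\}.
\]
\begin{enumerate}
\item[(i)] Every point of $Z_K\cap\mathbb H$ is within $K^{-\varepsilon}$ of an eigenvalue of $L_K$.
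\item[(ii)] With at most $N_0$ exceptions, the eigenvalues of $L_K$ in $\mathbb H$ are within $K^{-\varepsilon}$ of pairwise distinct points of $Z_K$.
\item[(iii)] The exceptional eigenvalues satisfy $\Re z\le-\rho_\cE+o(1)$.
\end{enumerate}
\end{theorem}

There is no restriction on $\Im z$. This is what allows us to identify the gap.

\begin{corollary}\label{line}
Every point of the line $\Re z=-\rho_*$ is a limit of eigenvalues. The counting measure of the eigenvalues in $\mathbb H$, divided by $\log K$, converges vaguely to $\tau/2\pi$ times the length measure on this line.
\end{corollary}

Let $-\rho_0^{(K)}$ be the principal eigenvalue. The spectral gap $g_K$ is the difference between $-\rho_0^{(K)}$ and the largest real part of the other eigenvalues.

\begin{corollary}\label{gap}
If $\rho_\cE>\rho_*$, then $\rho_0^{(K)}\to\rho_*$ and
\[
g_K\sim\frac{2\pi^2\sigma^2}{(\tau\log K)^3},\qquad\text{where}\quad \sigma^2=\sum_{i=1}^m\sum_{k\ge0}\frac1{(\rho(E_i)+kr_i-\rho_*)^2}.
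\]
\end{corollary}

In the open model $\rho_*=0$, and the condition only says that the points of $\cE$ are unstable.

The assumptions hold for \eqref{ML} in the whole stated range of parameters. With immigration $\alpha=1$, the eigenvalues fill the imaginary axis and
\[
g_K\sim\frac{\pi^4(1-\mathsf a)}{27(\log K)^3}.
\]
With killing, they fill the line $\Re z=-(\mathsf a+\mathsf b-2)$. In this case the interior fixed point $x_*$ has $\rho(x_*)=\rho_*/(1+\mathsf a+\mathsf b)$, so Corollary \ref{gap} does not apply. It does apply if all rates are multiplied by a smooth positive function that equals $1$ near $\cC$ and at infinity and is large enough at $0$ and $x_*$.

We do not describe the spectrum to the left of $\mathbb H$, and we do not compute the exceptional eigenvalues.

\subsection{Consequences on extinction and relaxation times}

The cycle is an attractor of \eqref{ode}. Fix a compact neighborhood $\mathcal K$ of $\cC$ contained in its basin. Whatever $\rho_\cE$ is, the extinction rate seen from $\mathcal K$ is $\rho_*$.

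\begin{proposition}\label{surv}
In the killed model, if $t/\log K\to\infty$ and $t/K\to0$, then uniformly in $n\in\mathcal K$,
\[
\PP_n(\text{all species are alive at time }t)=\e^{-(\rho_*+o(1))t}.
\]
\end{proposition}

In the open model there is no cutoff, in contrast with \cite{BBL}. The population forgets its initial state like a Brownian motion on a circle.

\begin{proposition}\label{profile}
Consider the open model with $\rho_\cE>0$, and let $\pi_K$ be its stationary law. Put $\Theta_s(y)=\sum_{k\in\Z}\e^{-k^2s+2\pi\ic ky}$. For every $s>0$,
\[
\lim_{K\to\infty}\ \max_{n\in\mathcal K}\big\|\PP_n(N(s/g_K)\in\cdot\,)-\pi_K\big\|_{\mathrm{TV}}=\frac12\int_0^1|\Theta_s(y)-1|\dd y,
\]
where $N(t)$ denotes the process.
\end{proposition}

\subsection{Organization of the paper}

Section \ref{sec:ass} gives the assumptions. Section \ref{sec:proof} reduces Theorem \ref{main} to two propositions, one on a neighborhood of the cycle and one on its complement. Section \ref{sec:pass} is the core of the paper. It shows that the process regenerates at each saddle, in total variation and with a polynomially small error. The two propositions are proved in Section \ref{sec:two}, and Propositions \ref{surv} and \ref{profile} in Section \ref{sec:rel}. The appendix contains two estimates on a single species.

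\section{Standing assumptions}\label{sec:ass}

\begin{itemize}
\item[(H1)] The functions $b_j,d_j$ are $C^\infty$ on $\R_+^J$. Each $b_j$ is positive and bounded, and $d_j(x)>0$ when $x_j>0$. For large $|x|$, $\sum_jF_j(x)\le-c|x|^2$.
\item[(H2)] There are distinct fixed points $E_i$, $i\in\Z/m\Z$, and for each $i$ a species $j_i$ absent at $E_i$ with $r_i=f_{j_i}(E_i)>0$. All other eigenvalues of $DF(E_i)$ have real part less than $-r_i$. The branch $\gamma_i$ of the unstable manifold of $E_{i-1}$ that lies in $\R_+^J$ converges to $E_i$. We call $\cC$ the union of the $E_i$ and the $\gamma_i$.
\item[(H3)] There are a finite set $\cE$ of hyperbolic fixed points outside $\cC$ and a smooth function $G_0$ on $\R_+^J$ such that $F\cdot\nabla G_0<0$ outside $\cC\cup\cE$.
\item[(H4)] $\rho_*<\rho(E_i)$ for every $i$.
\end{itemize}

By (H1) there is no explosion, and the mean total size at time $t$ is at most $CK(1+1/t)$ for every initial state. Hence $L_K$, with its maximal domain in $\ell^\infty$, has compact resolvent.

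Assumption (H2) is the usual dissipativity condition for heteroclinic cycles \cite{ARV}. A species present on $\gamma_i$ cannot tend to $0$ with a positive growth rate. So $j_i$ is absent on $\gamma_i$ and at $E_{i-1}$, and $j_i\ne j_{i-1}$. The growth rates of absent species are eigenvalues of $DF$, so $f_{j_i}(E_{i-1})<-r_{i-1}$, and the integral \eqref{Mi} converges.

Assumption (H3) holds when the chain recurrent set consists of $\cC$ and finitely many hyperbolic fixed points. Indeed, a vector field on $\R^J$ admits a smooth function whose derivative along the field is negative off the chain recurrent set \cite{HS}. Apply this in the variables $y_j=\pm\sqrt{x_j}$ and average over the signs. The result is a smooth function of $x$ by \cite{Wh}.

Assumption (H4) is automatic when the $V_i$ are all equal, and in particular in the open model.

For \eqref{ML}, the $E_i$ are the unit vectors, with eigenvalues $1-\mathsf a$, $1-\mathsf b$ and $-1$. So (H1), (H2) and (H4) hold. Every orbit off the diagonal is attracted by $\cC$ \cite{SSW}, and the flow on the diagonal is logistic. As $\cC$ is an attractor (see below), (H3) holds with $\cE=\{0,x_*\}$.

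\medskip\noindent\textbf{Local coordinates.}
Near $E_i$ write $x-E_i=(u,v)$ with $u=x_{j_i}$. Then $\dot u=uf_{j_i}$ and $\dot v=H(u,v)$, and the unstable manifold is a graph $v=h(u)$. By (H2) and (H4) we can choose small $\eta,\delta_0>0$, numbers $c_i>r_i+3\eta$, Euclidean norms $\|\cdot\|$, and small disjoint balls $\cB_i\subset\R_+^J$ around the $E_i$, such that
\begin{equation}\label{delta0}
V_i+\eta-\alpha(r_i-2\eta)<-\rho_*-3\delta_0
\end{equation}
and the following holds in $\cB_i$:
\begin{itemize}
\item $b_j$, $d_j$ and $V$ are within $\eta$ of their values at $E_i$;
\item $f_j\le-c_i$ for each $j\neq j_i$ absent at $E_i$;
\item $\langle y,D_vH\,y\rangle\le-c_i\|y\|^2$ for all $y$, and likewise with $H-h'(u)uf_{j_i}$ in place of $H$.
\end{itemize}
The last property says that $\|v-h(u)\|$ decreases at rate at least $c_i$.

Fix $a>0$ much smaller than the radii of the balls. Let $s_i$ be the first time at which coordinate $j_{i-1}$ of $\gamma_i$ equals $a$. An orbit arriving near $E_i$ with $u=u_0$ needs a time at least $\log(a/u_0)/(r_i+2\eta)$ to reach $u=a$. It is then at distance $O(u_0^{c_i/(r_i+2\eta)})$ from $\cC$. The exponent exceeds $1$, so $\cC$ is an attractor. The function $G_0$ is nonincreasing around $\cC$, hence constant on it, and it is strictly larger at nearby points.

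\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Some useful operators}

For $E\in\cE$ put
\[
q_E(x)=\sum_{j\text{ present at }E}(x-E)_j^2+\sum_{j\text{ absent at }E}x_j,\qquad q=\min\Big(1,\min_{E\in\cE}q_E\Big).
\]

\begin{lemma}\label{lyap}
There is a bounded smooth function $G$, zero on $\cC$ and positive at nearby points, with the following property. Outside any given neighborhood of $\cC$ we have $F\cdot\nabla G\le-cq$ and, for all small $\kappa>0$,
\begin{equation}\label{drift}
L_K\e^{\kappa KG}\le\kappa\,(C-cKq)\,\e^{\kappa KG}.
\end{equation}
Moreover $\partial_jG(E)=0$ if $j$ is present at $E\in\cE$.
\end{lemma}

\begin{proof}
For $E\in\cE$, hyperbolicity gives a quadratic form $Q_E$ in the present coordinates of $x-E$ whose derivative along their linearized flow is negative definite. Near $E$, the derivative of $Q_E-\sum_{j\text{ absent}}f_j(E)x_j$ along $F$ is at most $-cq_E$. Cut these functions off and add a small multiple of them to $G_0$.

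Next cut the result off in the region where $\sum_jF_j\le-c|x|^2$. Add a large multiple of a nondecreasing function of $|x|$ that varies only in that region, has positive derivative from the cutoff zone onwards, and eventually equals $-1/|x|$. After subtracting a constant we obtain $G$, with $F\cdot\nabla G\le-cq$ away from $\cC$.

The last assertion holds because $F\cdot\nabla G\le0$ near $E$ and the Jacobian matrix of the present species is invertible. Together with (H1), it gives $\sum_jx_j(b_j+d_j)(\partial_jG)^2\le C|F\cdot\nabla G|$ away from $\cC$. Taylor's formula then gives
\[
\e^{-\kappa KG}L_K\e^{\kappa KG}\le\kappa K\,F\cdot\nabla G+C(\kappa^2K+\kappa)|F\cdot\nabla G|+C\kappa,
\]
and \eqref{drift} follows.
\end{proof}

For a small $g>0$, to be fixed in Section \ref{sec:pass}, let $\cU$ be the component of $\{G<4g\}$ that contains $\cC$, and let $\cU'=\cU\cap\{G<g\}$. Let $\Lin$ and $\Lout$ be the restrictions of $L_K$, with Dirichlet conditions, to $\cU$ and to the complement of $\cU'$.

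Fix a small $\kappa_1$, and then a small $\kappa_2$ with $\kappa_2\sup|G|\le\kappa_1g/2$. Define
\[
\psi=\e^{\kappa_1K(G-2g)},\qquad w^{\rm in}=1+\psi,\qquad w^{\rm out}=\e^{\kappa_1gK+\kappa_2KG}.
\]
By \eqref{drift}, and since $\psi$ is exponentially small on $\cU'$,
\begin{equation}\label{psi}
L_K\psi\le1-cK\psi\quad\text{on }\cU .
\end{equation}
By optional stopping,
\begin{equation}\label{exit}
\PP_n(\text{the process enters }\cU^c\text{ before time }t)\le(1+t)\e^{-cK},\qquad n\in\cU'.
\end{equation}
The same proof applies to the size-biased process in \eqref{conj}.

\subsection{The equation $\Phi_K=1$}\label{sec:Phi}

We have $\Phi_K(z)=K^{-\tau(z+\rho_*)}\Psi(z)$, where $\Psi$ does not depend on $K$. By \eqref{delta0}, $\Psi$ is holomorphic and has no zero in the strip $|\Re z+\rho_*|\le\delta_0$. By Stirling's formula, $|\Phi_K|\le1/2$ in this strip when $|\Im z|\ge C\log K$. In the rectangle where $|\Im z|\le2C\log K$, the same formula gives
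\begin{equation}\label{deriv}
(\log\Phi_K)'=-\tau\log K+O(\log\log K).
\end{equation}
We use the logarithm that is real on the real axis. By \eqref{deriv} it is injective on the rectangle. So each equation $\log\Phi_K(z)=-2\pi\ic k$, $k\in\Z$, has at most one solution $z_k$, and these solutions are at mutual distance at least $c/\log K$. For $k=O(\log K)$, the contraction principle shows that $z_k$ exists and
\begin{equation}\label{zk}
z_k=-\rho_*+\frac{2\pi\ic k+\log\Psi(z_k)}{\tau\log K}=-\rho_*+\frac{2\pi\ic k+O(1)}{\tau\log K}.
\end{equation}

Integrating \eqref{deriv} vertically gives $\Im z_k=(1+o(1))2\pi k/(\tau\log K)$, uniformly in $k$. For real $p$ and $\omega$, the product formula for $\Gamma$ gives
\[
|\Phi_K(p+\ic\omega)|^2=\Phi_K(p)^2\prod_{i=1}^m\prod_{k\ge0}\Big(1+\frac{\omega^2}{(p+\rho(E_i)+kr_i)^2}\Big)^{-1}.
\]
This decreases with $|\omega|$, and it decreases with $p$ by \eqref{deriv}. Therefore $z_0>\Re z_{\pm1}>\Re z_k$ for $|k|\ge2$. Taking logarithms at $z_1$, we get $(z_0-\Re z_1)\,\tau\log K\sim\sigma^2(\Im z_1)^2/2$, that is,
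\begin{equation}\label{z1}
z_0-\Re z_{\pm1}\sim2\pi^2\sigma^2(\tau\log K)^{-3}.
\end{equation}

\subsection{Steps of the proof of Theorem \ref{main}}

The next two propositions are proved in Section \ref{sec:two}. Let $\mathbb H'=\{\Re z\ge-\rho_*-2\delta\}$.

\begin{proposition}\label{inner}
There are $\delta,\varepsilon>0$ with the following properties. The eigenvalues of $\Lin$ in $\mathbb H'$ are simple and lie within $K^{-\varepsilon}$ of distinct points of $Z_K$. Each point of $Z_K\cap\mathbb H'$ is within $K^{-\varepsilon}$ of an eigenvalue. If $z\in\mathbb H'$ is at distance at least $1/K$ from the spectrum, then $\|(z-\Lin)^{-1}\|\le K^C$ on $\ell^\infty$.
\end{proposition}

\begin{proposition}\label{outer}
The operator $\Lout$ has a bounded number of eigenvalues in $\mathbb H'$, and they satisfy $\Re z\le-\rho_\cE+o(1)$. There is a $2\pi\ic$-periodic set $\mathcal S$, with a bounded number of points per period, such that $\|(z-\Lout)^{-1}\|\le K^C$ on $\ell^\infty_{w^{\rm out}}$ whenever $z\in\mathbb H'$ is at distance at least $1/K$ from $\mathcal S$.
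\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Run the process on two sheets, a copy of $\cU$ and a copy of the complement of $\cU'$. When a jump leaves the current sheet, the process moves to the other one. The generator is
\[
\widehat L=(\Lin\oplus\Lout)+\mathcal J,
\]
where $\mathcal J$ contains the rates of the jumps between sheets.

The pairs of functions that agree on $\cU\setminus\cU'$ form an invariant subspace, on which $\widehat L$ is $L_K$. Taking the difference of the two functions identifies the quotient operator with the Dirichlet restriction of $L_K$ to $\cU\setminus\cU'$. By \eqref{drift}, the spectrum of this restriction lies in $\Re z\le-cK$. So $\widehat L$ and $L_K$ have the same eigenvalues in $\mathbb H'$, with the same multiplicities.

Give the sheets the weights $w^{\rm in}$ and $w^{\rm out}$. A jump between sheets has rate $O(K)$ and divides the weight by at least $c\,\e^{\kappa_1gK/2}$. Hence $\|\mathcal J\|\le\e^{-cK}$. By \eqref{psi}, $\e^{t\Lin}\psi\le\e^{-cKt}\psi+1$. So for a large constant $t_0$, $\e^{t_0\Lin}$ maps $\ell^\infty_{w^{\rm in}}$ into $\ell^\infty$ with bounded norm. The identity
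\[
(z-\Lin)^{-1}=\int_0^{t_0}\e^{t(\Lin-z)}\dd t+(z-\Lin)^{-1}\e^{t_0(\Lin-z)}
\]
then shows that the resolvent bound of Proposition \ref{inner} also holds on $\ell^\infty_{w^{\rm in}}$.

Let $\mathcal N$ be the $1/K$-neighborhood of $\mathcal S\cup\mathrm{Sp}(\Lin)$. For $s\in[0,1]$, the operator $(\Lin\oplus\Lout)+s\mathcal J$ has no spectrum in $\mathbb H'\setminus\mathcal N$. Consider a component of $\mathcal N$ that meets $\{\Re z\ge-\rho_*-3\delta/2\}$. It has diameter $O(1/K)$ and contains at most one eigenvalue of $\Lin$. The rank of its Riesz projector does not depend on $s$. Thus it contains as many eigenvalues of $L_K$ as of $\Lin\oplus\Lout$. Call exceptional those that are matched with eigenvalues of $\Lout$. The theorem follows from the two propositions.
\end{proof}

Corollary \ref{line} follows from the theorem and \eqref{zk}. If $\rho_\cE>\rho_*$, the exceptional eigenvalues stay a fixed distance to the left of $-\rho_*$, and Corollary \ref{gap} follows from \eqref{z1}.

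\section{Properties of the passages near the saddles}\label{sec:pass}

In this section $N(t)\in\Z_{\ge0}^J$ has birth rates $(N_j+\alpha)b_j(x)$ and death rates $N_jd_j(x)$. Here $x=N/K$ in the open model. In the killed model $x=(N+\one)/K$, in accordance with \eqref{conj}. We stop the process at its exit time $\zeta$ from $\cU$. Put
\[
t_K=(\log K)^2,\qquad \ell=(\log K)^4 .
\]
A property holds \emph{with overwhelming probability} (w.o.p.) if it holds up to time $t_K\wedge\zeta$ outside an event of probability $O(\e^{-(\log K)^3})$. Such an event remains negligible after multiplication by $\e^{Ct_K}$.

\subsection{Sections}

Let $\varphi$ be smooth. The martingale part of $\varphi(x_t)$ has jumps $O(1/K)$ and bracket $O(t/K)$. By Bernstein's inequality for martingales, w.o.p.
\begin{equation}\label{fluid}
\Big|\varphi(x_t)-\varphi(x_0)-\int_0^tF\cdot\nabla\varphi(x_s)\dd s\Big|\le K^{-1/3}.
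\end{equation}
Apply this to $v$ and to $v-h(u)$. By variation of constants, on any interval $[s,t]$ spent in $\cB_i$ with $u\le2a$,
\begin{align}
\|v_t\|&\le\e^{-c_i(t-s)}\|v_s\|+C\sup_{[s,t]}u+CK^{-1/3},\label{v}\\
\|v_t-h(u_t)\|&\le\e^{-c_i(t-s)}\|v_s-h(u_s)\|+CK^{-1/3}.\label{vh}
\end{align}
Inequality \eqref{v} also holds with $v$ replaced by $v-\tilde v$, where $(0,\tilde v)$ is a solution of \eqref{ode} in $\cB_i$.

Fix $\beta\in(0,1/12)$ with $1+4\beta<c_i/(r_i+2\eta)$ for all $i$. Define the \emph{gates} and the \emph{sections}
\[
\cG_i=\{N_{j_i}=\lfloor aK\rfloor,\ x\in\cB_i\cap\cU\},\qquad
\Sigma_i=\{N_{j_i}=\lfloor K^{1/4}\rfloor,\ |x-E_i|\le K^{-1/4-\beta}\}.
\]
Let $\theta_i$ be the hitting time of $\Sigma_i$, with $\theta_i=\infty$ if $\zeta$ comes first.

By \eqref{v}, once the process is within $a/2$ of $E_i$, it stays in $\cB_i$ until it hits $\cG_i$. If $g$ is small, $\cU$ is close to $\cC$, and $\cG_{i-1}$ is close to the point $\gamma_i(s_i)$. So there is a time $T_0$, independent of $g$ for small $g$, with the following two properties w.o.p. From any state, the process comes within $a/2$ of some $E_i$ by time $T_0$. From $\cG_{i-1}$, it is within $a/2$ of $E_i$ at time $T_0$.

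We call \emph{passage} the motion from $\cG_{i-1}$ to $\cG_i$. Apply Lemma \ref{up}, bounding the growth rates by a constant before $T_0$ and by their bounds in $\cB_i$ afterwards. W.o.p., during a passage that starts at time $0$,
\begin{equation}\label{two}
N_{j_i}(t)\le C\big(N_{j_i}(0)+\ell\big)\e^{(r_i+2\eta)t},\qquad N_{j_{i+1}}(t)\le C\big(K\e^{-c_it}+\ell\big),
\end{equation}
with $C$ independent of $g$. If $N_{j_i}(0)\le\ell^2$, the invader needs a time at least $\frac{\log K}{4(r_i+2\eta)}-C\log\log K$ to reach $\lfloor K^{1/4}\rfloor$. By \eqref{v} and the choice of $\beta$,
\begin{equation}\label{hit}
\text{if $N_{j_i}(0)\le\ell^2$, the process is in $\Sigma_i$ when $N_{j_i}$ first equals $\lfloor K^{1/4}\rfloor$.}
\end{equation}

\subsection{An a priori bound}

\begin{lemma}\label{apriori}
If $g$ is small enough, then for all $i$, $n\in\cU$ and $t\ge0$,
\[
\EE_n\Big[\e^{\int_0^tV(x_s)\dd s};\ t<\theta_i\wedge\zeta\Big]\le K^C\e^{-(\rho_*+2\delta_0)t},\qquad \PP_n(t<\theta_i\wedge\zeta)\le K^C\e^{-ct}.
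\]
\end{lemma}

\begin{proof}
Consider a passage from $\cG_{k-1}$ to $\cG_k$, of duration $D$. Define its depth by $p=\log(K/(N_{j_k}+\ell))$, evaluated at its start. Since $j_k$ is absent on $\gamma_k$, all depths are as large as we wish when $g$ is small. Let $p'$ be the depth of the next passage. By \eqref{two},
\[
(r_k+2\eta)D\ge p-C,\qquad p'\ge\min\big(c_kD,\ \log(K/\ell)\big)-C .
\]
Call the passage short if $c_kD<\log(K/\ell)$, and long otherwise. For a short passage, $p'\ge(1+c)p$ and $D\le Cp'$, provided $g$ is small. We fix such a $g$. Depths are at most $\log K$, so a run of short passages lasts $O(\log K)$ in total. After a long passage the next invader has size $O(\ell)$. The next passage is then long too, and by \eqref{hit} it meets its section. So $\Sigma_i$ is hit within $m$ passages after the first long one.

Let $t\le t_K$. We have shown that w.o.p., on $\{t<\theta_i\wedge\zeta\}$, there are at most $m+3$ disjoint intervals with integer endpoints, each spent in a single ball, which cover $[0,t]$ up to a set of length $O(\log K)$. There are at most $(\log K)^C$ choices for these intervals and balls. By Lemma \ref{low}, from any state, the probability of staying in $\cB_k$ for a time $s$ is at most $CK^\alpha\e^{-\alpha(r_k-2\eta)s}$. During such a stay $V\le V_k+\eta$. The Markov property and \eqref{delta0} now bound the expectation by $K^C\e^{-(\rho_*+3\delta_0)t}$.

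For larger $t$, iterate this bound over blocks of length $t_K$, and use $K^C\le\e^{\delta_0t_K}$. The second bound is proved in the same way, with $V$ replaced by $0$.
\end{proof}

\subsection{Regeneration}

For the process started in $\Sigma_{i-1}$, put
\[
\bar t=\frac{3\log K}{4r_{i-1}},\qquad Y=\theta_i-\bar t-\frac1{r_i}\log\frac{K^{1/4}}{A_i}.
\]

\begin{proposition}\label{regen}
The following holds uniformly for starting points in $\Sigma_{i-1}$.
\begin{enumerate}
\item[(a)] The laws of $(\theta_i,N(\theta_i))$ for two starting points are within $K^{-\varepsilon}$ in total variation.
\item[(b)] The law of $Y$ is within $K^{-\varepsilon}$ in total variation of the law of $-r_i^{-1}\log W$.
\item[(c)] There is an event $\Omega$ of overwhelming probability on which no section other than $\Sigma_{i-1}$ is met before $\theta_i\wedge t_K$. On $\Omega\cap\{\theta_i\le t_K\}$ we have $Y\ge-C\log\log K$ and
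\[
\int_0^{\theta_i}V(x_s)\dd s=V_{i-1}\bar t+V_i(\theta_i-\bar t)+B_i+O(K^{-\varepsilon}).
\]
Moreover $\PP(\Omega,\ \theta_i\le t_K,\ Y>y)\le C\e^{-\alpha r_iy}$ for all $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $j=j_i$ and $r=r_{i-1}$. Let $\theta'$ be the hitting time of $\cG_{i-1}$. The pathwise estimates below hold w.o.p., and $\Omega$ is the event on which they all hold.

\smallskip\noindent\emph{Step 1: leaving $E_{i-1}$.}
Use the coordinates $(u,v)$ at $E_{i-1}$. Up to $\theta'$, \eqref{vh} gives $\|v-h(u)\|\le CK^{-1/4}$. Let $\mathsf t(u)$ be the time at which $\gamma_i$ has $u$-coordinate $u$. Then
\[
\mathsf t'(u)=\frac1{u\,f_{j_{i-1}}(u,h(u))},\qquad \mathsf t(u_0)=-\bar t+O(K^{-1/4}).
\]
As long as $N_{j_{i-1}}\ge K^{1/4}/2$, the process $\mathsf t(u_t)$ has drift $1+O(K^{-1/4})$, jumps $O(K^{-1/4})$, and bracket $O(tK^{-1/4})$. Bernstein's inequality gives $|\mathsf t(u_t)-t+\bar t|\le K^{-1/9}$, and in particular the size does not fall to $K^{1/4}/2$. Thus for $t\le\theta'$,
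\begin{equation}\label{leave}
|x_t-\gamma_i(t-\bar t)|\le CK^{-1/9},\qquad N_{j_{i-1}}(t)\le CK^{1/4}\e^{rt},\qquad |\theta'-\bar t-s_i|\le CK^{-1/9}.
\end{equation}
Since $\e^{-c_{i-1}\theta'}\le K^{-3/4}$, \eqref{vh} and Lemma \ref{up} give
\[
|x_{\theta'}-\gamma_i(s_i)|\le CK^{-1/3},\qquad N_j(\theta')\le C\ell .
\]

\smallskip\noindent\emph{Step 2: reaching $\Sigma_i$, and proof of \textup{(c)}.}
By \eqref{hit}, $\theta_i$ is the first time after $\theta'$ at which $N_j=\lfloor K^{1/4}\rfloor$. Until then $x_j\le2K^{-3/4}$. Use Gronwall's lemma for a time $T_0$, and afterwards \eqref{v} at $E_i$ for the difference with $\gamma_i$. We obtain
\begin{equation}\label{arrive}
|x_{\theta'+t}-\gamma_i(s_i+t)|\le CK^{-1/3},\qquad 0\le t\le\theta_i-\theta'.
\end{equation}
So the process neither leaves $\cU$ nor meets another section.

By \eqref{arrive}, the individual rates of species $j$ are within $CK^{-1/3}$ of deterministic functions of $t$. Also
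\begin{equation}\label{gam}
|\gamma_i(t)-E_i|+|\dot\gamma_i(t)|\le C\e^{-c_it},\qquad t\ge s_i .
\end{equation}
Lemma \ref{up} gives $N_j(\theta'+t)\le C\ell\,\e^{r_it}$, which is the lower bound on $Y$. By Lemma \ref{low}, for $t\le t_K$ the probability that \eqref{arrive} holds up to $t$ and $\theta_i-\theta'>t$ is at most $C(K^{1/4}\e^{-r_it})^\alpha$. This gives the tail bound, and shows that $\PP(\theta_i>t_K)\le K^{-1}$. The formula for $\int V$ follows from \eqref{leave} and \eqref{arrive}, because the integrals defining $B_i$ converge exponentially fast.

\smallskip\noindent\emph{Step 3: proof of \textup{(a)}.}
Run two copies, and let each transition occur simultaneously in both at the smaller of its two rates. Let $\Delta$ be the difference of the two states. Its coordinate $j_{i-1}$ is initially zero, and $\|\Delta(0)\|\le CK^{3/4-\beta}$. Declare failure when this coordinate becomes nonzero, or when an estimate of Step 1 breaks down. The expectations below are restricted to the event of no failure so far. Define $t_1$ by $\e^{rt_1}=K^{3/4-\beta/2}$, and let $t\le t_1$.

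The process $\Delta$ makes unit jumps at total rate $O(\|\Delta\|)$. Its drift is
\[
K\big(H(u,v)-H(u,v')\big)+O(\|\Delta\|/K).
\]
The Hessian of $\varrho=(1+\|\Delta\|^2)^{1/2}$ is $O(1/\varrho)$. So the drift of $\varrho$ is at most $-c'\varrho+C$, where $c'=c_{i-1}-\eta>r$. Hence
\[
\EE\varrho_t\le CK^{3/4-\beta}\e^{-c't}+C .
\]
Coordinate $j_{i-1}$ separates at rate at most $CN_{j_{i-1}}\varrho/K$. By \eqref{leave}, the probability of failure before $t_1$ is at most
\[
CK^{-3/4}\int_0^{t_1}\e^{rt}\big(K^{3/4-\beta}\e^{-c't}+1\big)\dd t\le CK^{-\beta/2}.
\]
Let $k$ be another species absent at $E_{i-1}$. It is absent on the unstable manifold, so $x_k\le CK^{-1/4}$ by Step 1. The drift of $|\Delta_k|$ is therefore at most $-c'|\Delta_k|+CK^{-1/4}\varrho$. It follows that
\[
\EE|\Delta_k(t_1)|\le CK^{-\beta/2},\qquad \EE\varrho_{t_1}\le C .
\]
So, outside probability $CK^{-\beta/2}$, the copies differ at time $t_1$ only in species present at $E_{i-1}$.

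The birth rates of these species are at least $cK$. During an additional time $K^{-1/3}$, and as long as $\Delta_k\ne0$, let a part $cK$ of the birth rate of species $k$ act independently in the two copies. Couple everything else as before. Until some other transition occurs in one copy only, each $\Delta_k$ is a symmetric random walk of rate $2cK$ stopped at $0$. Its absolute value has constant mean, so such a transition has probability at most $CK^{-1/3}\EE\varrho_{t_1}$. The probability that one of the walks does not reach $0$ is at most $C(K\cdot K^{-1/3})^{-1/2}\EE\varrho_{t_1}$. So the copies coalesce before $\theta'$ with probability $1-O(K^{-\beta/2})$. This proves (a).

\smallskip\noindent\emph{Step 4: the distribution function of $Y$.}
By (a) we may assume $N_j(0)=0$. Then $N_j\le C\ell$ up to $\theta'$. Couple $N_j$ with the linear process of Lemma \ref{low} whose rates are $b_j,d_j$ evaluated at $\gamma_i(t-\bar t)$. By \eqref{leave}, the two separate at rate $O(\ell K^{-1/9})$, and a jump between the times $\theta'$ and $\bar t+s_i$ has probability $O(\ell K^{-1/9})$. Starting the integral \eqref{Mi} at $-\bar t$ changes $M_i(s_i)$ by $O(K^{-3/4})$. So the law of $N_j(\theta')$ is within $K^{-\varepsilon}$ of the Poisson law with mean $M_i(s_i)W$.

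Let $(\xi_t)_{t\ge s_i}$ be the linear process with rates evaluated at $\gamma_i(t)$, started from $N_j(\theta')$. Let $\vartheta$ be its hitting time of $k=\lfloor K^{1/4}\rfloor$. By \eqref{arrive}, $N_j(\theta'+t)$ and $\xi_{s_i+t}$ can be coupled so that they separate at rate $O(K^{1/4-1/3})$ before reaching $k$. Therefore, given the past at time $\theta'$,
\begin{equation}\label{exact}
\theta_i-\theta'=\vartheta-s_i\quad\text{outside probability }K^{-\varepsilon}.
\end{equation}
Up to an error $K^{-\varepsilon}$, $\xi_t$ is Poisson with mean $M_i(t)W$. By \eqref{gam}, $M_i(t)=A_i\e^{r_it}+O(1)$. The probability that $\vartheta\le s_i+T_0$ is $O(K^{-\varepsilon})$, and after that time the jumps of $\xi$ have a uniform upward bias. Hence
\[
\PP(\xi_t\ge k)\le\PP(\vartheta\le t)\le\PP(\xi_t\ge k-\sqrt k)+K^{-\varepsilon}.
\]
By Chebyshev's inequality, and since $\log W$ has a bounded density, both bounds equal $\PP(A_i\e^{r_it}W\ge K^{1/4})+O(K^{-\varepsilon})$, uniformly in $t$. With \eqref{leave} and \eqref{exact}, this gives
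\begin{equation}\label{kolm}
\sup_y\big|\PP(Y\le y)-\PP(-r_i^{-1}\log W\le y)\big|\le K^{-\varepsilon}.
\end{equation}

\smallskip\noindent\emph{Step 5: proof of \textup{(b)}.}
Condition on the past at time $\theta'$, with $N_j(\theta')\le C\ell$, and let $0<s<1$. With probability $1-O(\ell s)$, $\xi$ does not jump during $[s_i,s_i+s]$. By \eqref{gam}, the individual rates of $\xi_t$ and $\xi_{t+s}$ differ by at most $Cs\,\e^{-c_it}$, while $\EE\xi_t\le C\ell\,\e^{r_it}$. Since $c_i>r_i$, the process and its time shift can be coupled for all times outside probability $O(\ell s)$. By \eqref{exact}, the laws of $Y$ and $Y+s$ are within $C\ell s+K^{-\varepsilon}$ in total variation.

Let $\varepsilon$ be such that this bound and \eqref{kolm} both hold. Add an independent uniform variable on $[0,K^{-\varepsilon/2}]$ to $Y$ and to $-r_i^{-1}\log W$. This changes each law by $O(\ell K^{-\varepsilon/2})$. By \eqref{kolm}, the densities of the two sums differ by $O(K^{-\varepsilon/2})$, and both laws give polynomially small mass to the complement of $[-\log K,\log K]$. This proves (b).
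\end{proof}

\section{Proof of Propositions \ref{inner} and \ref{outer}}\label{sec:two}

\subsection{Proof of Proposition \ref{inner}}\label{sec:in}

Let $\cL$ be the generator of $N$, killed at $\zeta$, plus the potential $V$. In the open model $\cL=\Lin$. In the killed model these finite matrices are conjugate by \eqref{conj}, and $1\le\Pi\le K^C$ on $\cU$. So it is enough to treat $\cL$.

For a set $S$, let $\cL_S$ be the restriction of $\cL$ to $\cU\setminus S$. Assume $\Re z\ge-\rho_*-\delta_0$, and define
\[
H_i(z)\phi(n)=\EE_n\Big[\e^{\int_0^{\theta_i}(V(x_s)-z)\dd s}\,\phi(N(\theta_i));\ \theta_i<\infty\Big].
\]
This is the solution of $(z-\cL)\varphi=0$ off $\Sigma_i$ that equals $\phi$ on $\Sigma_i$. The jump rates are $O(K)$, so Lemma \ref{apriori} gives
\begin{equation}\label{poly}
\|H_i(z)\|+\|(z-\cL_S)^{-1}\|\le K^C\qquad\text{for }S\supset\Sigma_i .
\end{equation}
It also shows that the event $\theta_i>t_K$ contributes at most $K^C\e^{-\delta_0t_K}$ to $H_i$.

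\smallskip\noindent\emph{Reduction to one turn.}
Let $H_{ki}:\ell^\infty(\Sigma_i)\to\ell^\infty(\Sigma_k)$ be $H_i$ followed by restriction to $\Sigma_k$, and let $R(z)=H_{01}H_{10}$. Denote by $(S_{ki})_{k,i\in\{0,1\}}$ the blocks of the Schur complement of $z-\cL$ on $\Sigma_0\cup\Sigma_1$. By \eqref{poly}, $S_{00}$ and $S_{11}$ are invertible. We have $H_{01}=-S_{00}^{-1}S_{01}$ and $H_{10}=-S_{11}^{-1}S_{10}$. Hence
\begin{equation}\label{det}
\det(z-\cL)=\det(z-\cL_{\Sigma_0\cup\Sigma_1})\,\det S_{00}\,\det S_{11}\,\det(1-R(z)),
\end{equation}
and only the last factor can vanish.

By Proposition \ref{regen}(c), the sections are visited in cyclic order w.o.p. By the strong Markov property and \eqref{poly}, $R$ differs from $H_{01}H_{12}\cdots H_{m-1,m}$ by less than any power of $1/K$.

\smallskip\noindent\emph{One turn is almost of rank one.}
Let $|\Re z+\rho_*|\le\delta_0$. By Proposition \ref{regen}(c), the weight in $H_{i-1,i}$ is, apart from negligible events,
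\[
\lambda_i(z)\,\e^{(V_i-z)Y}\big(1+O(K^{-\varepsilon})\big),\qquad
\lambda_i(z)=\e^{B_i}K^{\frac{3(V_{i-1}-z)}{4r_{i-1}}}\Big(\frac{K^{1/4}}{A_i}\Big)^{\frac{V_i-z}{r_i}}.
\]
The error factor does not depend on $z$. By \eqref{delta0}, $V_i-\Re z\le\alpha r_i-2\delta_0$. So for $\kappa>0$, the event $|Y|>\kappa\log K$ contributes $O(K^{-2\delta_0\kappa})$ to $H_{i-1,i}/\lambda_i$. The same holds for the limit law of $Y$. On the complement, $|\e^{(V_i-z)Y}|\le K^{C\kappa}$.

Take $\kappa$ small and apply Proposition \ref{regen}(a) and (b). We find that $H_{i-1,i}/\lambda_i$ has bounded norm, that any two of its rows differ by $O(K^{-\varepsilon})$ in $\ell^1$, and that its row sums are
\[
\EE\big[W^{(z-V_i)/r_i}\big]+O(K^{-\varepsilon})=\frac1{\Gamma(\alpha)}\,\Gamma\Big(\frac{z+\rho(E_i)}{r_i}\Big)+O(K^{-\varepsilon}).
\]
These estimates are uniform in $\Im z$, because (a) and (b) hold in total variation.

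Let $\Lambda=\prod_i\lambda_i$, so that $|\Lambda(z)|\le CK^{-\tau(\Re z+\rho_*)}$. Let $\mu_z$ be a fixed row of $R(z)$. Multiplying the $m$ estimates, we obtain, for some $\varepsilon_1>0$,
\begin{equation}\label{rank}
R(z)=\one\otimes\mu_z+X(z),\qquad \|\mu_z\|\le C|\Lambda|,\qquad \|X(z)\|+|\mu_z(\one)-\Phi_K(z)|\le|\Lambda|K^{-\varepsilon_1}.
\end{equation}

\smallskip\noindent\emph{The zeros.}
Choose $\delta$ with $4\delta\le\delta_0$ and $16\tau\delta\le\varepsilon_1$. In the strip $|\Re z+\rho_*|\le4\delta$ we have $\|X\|=o(1)$, and
\[
\det(1-R)=\det(1-X)\,D_K,\qquad D_K(z)=1-\mu_z\big((1-X)^{-1}\one\big)=1-\Phi_K(z)+O(K^{-\varepsilon_1/2}).
\]
The function $D_K$ is holomorphic, and $|D_K|\ge1/4$ where $|\Phi_K|\le1/2$. Elsewhere, by \eqref{deriv}, we may take $y=\log\Phi_K(z)$ as a coordinate, and then $D_K=1-\e^y+O(K^{-\varepsilon_1/2})$.

Apply Rouch\'e's theorem in the strip $|\Re z+\rho_*|\le5\delta/2$. There is one simple zero of $D_K$ within $K^{-\varepsilon_1/2}$ of each $z_k$, and there are no others. By Cauchy's estimates, $|D_K'|\asymp\log K$ near these zeros. So $|D_K|\ge c/K$ at distance at least $1/K$ from them. For $\Re z\ge-\rho_*+\delta$ there is no eigenvalue, since $\|R(z)\|\le\|R(-\rho_*+\delta)\|=o(1)$. With \eqref{det}, this proves the assertions on eigenvalues.

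Finally, suppose $(z-\cL)\phi=\varphi$. For $i=0,1$ we have
\[
\phi=(z-\cL_{\Sigma_i})^{-1}\varphi+H_i(\phi|_{\Sigma_i}),
\]
where the first term is extended by $0$ on $\Sigma_i$. By \eqref{poly}, $\|(1-R)\phi|_{\Sigma_0}\|\le K^C\|\varphi\|$. By \eqref{rank}, $\|(1-R)^{-1}\|\le K^C(1+|D_K|^{-1})$ in the strip. The resolvent bound follows. \qed

\subsection{Proof of Proposition \ref{outer}}\label{sec:out}

We return to the original process, killed in addition when it enters $\cU'$. Let $P_t$ be its semigroup and $w=w^{\rm out}$. By Lemma \ref{lyap},
\begin{equation}\label{w2}
L_Kw^2\le(C-cKq)w^2,\qquad\text{and so}\qquad P_tw^2\le\e^{Ct}w^2 .
\end{equation}

\noindent\emph{Step 1: for every $\epsilon>0$, $P_1$ is within $\epsilon$, on $\ell^\infty_w$, of an operator whose rank is bounded in $K$.}
By \eqref{w2} and the Cauchy--Schwarz inequality,
\[
P_1w(n)\le Cw(n)\,\EE_n\Big[\e^{-c\int_0^1Kq(x_t)\dd t};\ \text{alive at time }1\Big]^{1/2}.
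\]
Near $\cE$, the process $Kq(x_t)$ has bounded jumps, and its drift and the rate of its bracket are $O(1+Kq)$. So, outside probability $C/M$, it needs a time at least $c$ to go from a large level $M$ down to $M/2$. Hence, for $M$ large, $P_1w\le\epsilon w$ outside the \emph{core} $\{Kq\le M\}$.

Consider the part of the core near some $E\in\cE$. There $w$ is constant up to bounded factors, since $|G-G(E)|\le Cq_E$. Take two of its states $n,n'$ with equal absent coordinates and $|n-n'|\le\epsilon'\sqrt K$. During a short time $t$, outside probability $O(t)$, no absent species jumps and $Kq$ stays below $2M$. Meanwhile the jump rates of the present species differ from their values at $E$ by a factor $1+O(K^{-1/2})$. The relative entropy with respect to the random walk with these frozen rates is thus $O(t)$. Translating that walk by $n-n'$ changes its law at time $t$ by $O(\epsilon'/\sqrt t)$.

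Take $t=\epsilon'$. By Pinsker's inequality, $P_1(n,\cdot)$ and $P_1(n',\cdot)$ are within $C\sqrt{\epsilon'}$ in total variation. By \eqref{w2} and the Cauchy--Schwarz inequality,
\[
|P_1\phi(n)-P_1\phi(n')|\le C(\epsilon')^{1/4}w(n)\qquad\text{if }|\phi|\le w .
\]
Divide the core into a bounded number of cells on which this estimate applies. Replace $P_1\phi$ by its value at one point in each cell, and by $0$ outside the core. For small $\epsilon'$ this is the required operator.

\smallskip\noindent\emph{Step 2: counting, and the resolvent.}
Let $y_0=\e^{\rho_*+2\delta}$. Write $P_1=P'+P''$, with $P'$ of bounded rank and $\|P''\|\le1/(8y_0)$. The determinant
\[
D(y)=\det\big(1-y(1-yP'')^{-1}P'\big)
\]
is holomorphic and bounded uniformly in $K$ on $|y|\le4y_0$, and $D(0)=1$. Its zeros are the inverses of the eigenvalues of $P_1$, with multiplicity. By Jensen's formula there is a bounded number of them in $|y|\le2y_0$. This bounds the number of eigenvalues of $\Lout$ in $\mathbb H'$.

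Divide out these zeros and apply Harnack's inequality. On $|y|\le y_0$, $|D(y)|$ is then at least a constant times the product of the distances from $y$ to the zeros. By Cramer's rule,
\begin{equation}\label{cramer}
\|(1-yP_1)^{-1}\|\le C/|D(y)| .
\end{equation}
Let $\mathcal S=\{z:\ |\e^{-z}|\le2y_0,\ D(\e^{-z})=0\}$. The resolvent bound follows from
\[
(z-\Lout)^{-1}=(1-\e^{-z}P_1)^{-1}\int_0^1\e^{-zt}P_t\dd t .
\]

\smallskip\noindent\emph{Step 3: real parts.}
Let $\Lout\phi=z\phi$, with $z\in\mathbb H'$ and $\sup|\phi|/w=1$. Since $\phi=\e^{-z}P_1\phi$, the supremum is attained at a point $n$ of the core. Hence, for all $t$,
\begin{equation}\label{sub}
\e^{t\Re z}\le P_tw(n)/w(n).
\end{equation}
Pass to a subsequence along which $n$ is near a fixed $E$, its absent coordinates are constant, and the present coordinates of $(n-KE)/\sqrt K$ converge. The generators converge in these variables. So the process converges in law to an Ornstein--Uhlenbeck process $U$ with nondegenerate noise, together with independent linear birth-and-death processes $\xi_j$ for the absent species \cite[Chapters 4 and 11]{EK}. The $\xi_j$ are killed at $0$ or have immigration, according to the model.

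By Lemma \ref{lyap}, $K(G-G(E))$ converges to $Q(U)+\sum_jl_j\xi_j$. Here $l_jf_j(E)<0$, and $Q$ is a quadratic form that strictly decreases along the linearized flow. Thus $Q(U)\le C|U^s|^2-c|U^u|^2$, where $U^s$ and $U^u$ are the stable and unstable components. Uniform integrability follows from \eqref{w2}. The upper limit of the right side of \eqref{sub} is therefore at most
\[
C\,\EE\big[\e^{\kappa_2Q(U_t)}\big]\prod_{j\text{ absent}}\EE\big[\e^{\kappa_2l_j\xi_j(t)};\ \text{alive}\big],
\]
with $C$ independent of $t$.

The Gaussian vector $U^s_t$ has bounded mean and covariance. For $t\ge1$, the conditional covariance of $U_t^u$ given $U_t^s$ has determinant at least $c\,\e^{2\chi(E)t}$. As $\kappa_2$ is small, the first expectation is $O(\e^{-\chi(E)t})$. By the generating functions of linear birth-and-death processes (\cite{Ke} and Lemma \ref{low}), factor $j$ is $O(\e^{-|f_j(E)|t})$ in the killed model and $O(\e^{-\alpha f_j(E)^+t})$ in the open model. The product is $O(\e^{-\rho(E)t})$. Letting $t\to\infty$ gives $\limsup\Re z\le-\rho(E)$. \qed

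\section{Proof of Propositions \ref{surv} and \ref{profile}}\label{sec:rel}

The flow maps $\mathcal K\cup\overline\cU$ into a compact subset of $\cU'$ in a fixed time. By Bernstein's inequality and Gronwall's lemma, outside probability $\e^{-cK}$, the process is by then killed or in $\cU'$. The size-biased process is then in $\cU'$ too, so by \eqref{conj} the killed process arrives alive with probability at least $K^{-C}$. We may therefore start from $n\in\cU'$. By Lemma \ref{apriori} and \eqref{exit},
\begin{equation}\label{reach}
\PP_n(\theta_0\le C\log K)\to1\qquad\text{uniformly in }n\in\cU'.
\end{equation}

\begin{proof}[Proof of Proposition \ref{surv}]
By \eqref{exit} and \eqref{conj}, the survival probability is $K^{O(1)}\e^{t\cL}\one(n)+O(t\e^{-cK})$. Let $\lambda$ be the Perron eigenvalue of $\cL$. By Proposition \ref{inner} and Section \ref{sec:Phi}, $\lambda=-\rho_*+O(1/\log K)$.

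Since $\|\cL\|=O(K)$, we can apply Cauchy's formula on the boundary of the region $\{|z|\le CK,\ \Re z\le\lambda+1/K\}$. This gives $\|\e^{t\cL}\|\le K^C\e^{(\lambda+1/K)t}$.

Let $\phi\ge0$ be a Perron eigenvector. Then $\phi=H_0(\lambda)(\phi|_{\Sigma_0})$, and $\phi|_{\Sigma_0}$ is fixed by $R(\lambda)$. By \eqref{rank} we can normalize it so that $\phi=1+o(1)$ on $\Sigma_0$. Then $\phi\le K^C$ by \eqref{poly}, and $\phi\ge K^{-C}$ on $\cU'$ by \eqref{reach}. So $\e^{t\cL}\one\ge K^{-C}\e^{\lambda t}$ on $\cU'$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{profile}]
Start first from $\Sigma_0$. Let $\mathsf T_k$ be the time needed to visit the sections in cyclic order $k$ times. By Proposition \ref{regen}(b), the sequence $(\mathsf T_k)_{k\le(\log K)^3}$ is within $K^{-\varepsilon}$ in total variation of $(kT+S_k)$. Here $T=\tau\log K+O(1)$, and $S_k$ is a centered random walk. Its steps have a fixed law, with a bounded density and variance $\sum_ir_i^{-2}\mathrm{Var}(\log W)=\sigma^2$.

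Fix $n_0\in\Sigma_0$ and put $Q_y=\PP_{n_0}(N(y)\in\cdot\,,\ \mathsf T_1\le y<\mathsf T_2)$. By Proposition \ref{regen}(a), changing $n_0$ changes $Q_y$ by $O(K^{-\varepsilon})$. The mass of $Q_y$ tends to $1$ when $y/T$ stays in a compact subset of $(1,2)$.

Let $t=s/g_K$. Decompose the law of $N(t)$ according to the index $k$ with $\mathsf T_{k+1}\le t<\mathsf T_{k+2}$, and apply the Markov property at $\mathsf T_k$. If $|k-t/T|\le M$, then $k\sigma^2\sim sT^2/(2\pi^2)$ by Corollary \ref{gap}. By the local limit theorem, $\mathsf T_k/T$ is then asymptotically Gaussian in total variation, with mean $k$ and variance $s/(2\pi^2)$. By Poisson's formula, the sum of these Gaussian densities over $k\in\Z$ is $\Theta_s$. The retained terms have total mass close to $1$ when $M$ is large. Therefore, in total variation,
\begin{equation}\label{law}
\PP_n(N(t)\in\cdot\,)=\frac1T\int_T^{2T}\Theta_s\Big(\frac{t-y}T\Big)Q_y\dd y+o(1),\qquad n\in\Sigma_0 .
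\end{equation}
This holds uniformly when $t$ is changed by $O(\log K)$.

Let $\bar Q=T^{-1}\int_T^{2T}Q_y\dd y$ and $I(s)=\frac12\int_0^1|\Theta_s-1|$. By \eqref{reach}, \eqref{law} and convexity, the law of $N(t)$ is within $I(s)+o(1)$ of $\bar Q$, for every start in $\mathcal K\cup\cU$.

For the reverse inequality we read the phase off the state. For $n\in\cB_i$, $1\le i\le m$, set
\[
\varphi(n)=\frac1\tau\Big(\sum_{k=1}^{i-1}\frac1{r_k}+\frac{\log(1+n_{j_i})}{r_i\log K}\Big)\in\R/\Z ,
\]
and set $\varphi=0$ elsewhere. By Steps 1 and 4 in the proof of Proposition \ref{regen}, $\varphi(N(y))-\varphi(n_0)-y/T\to0$ in probability under $\PP_{n_0}$, for $y\le2T$ outside a set of length $o(T)$. So the images under $\varphi$ of \eqref{law} and of $\bar Q$ are weakly close to a rotation of $\Theta_s(y)\dd y$ and to the uniform law. Total variation is weakly lower semicontinuous, so the distance is at least $I(s)-o(1)$.

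It remains to replace $\bar Q$ by $\pi_K$. Since $\rho_\cE>0$, Proposition \ref{outer} and \eqref{cramer} show that $(1-yP_1)^{-1}$ is uniformly bounded on a disc $|y|\le\e^c$. Hence $P_t\one\le C\e^{CK-ct}$. From any state, with probability $1-o(1)$, the process thus enters $\cU'$ before time $K^2$. By \eqref{exit} it is still in $\cU$ at that time. So $\pi_K(\cU)\to1$, and stationarity gives $\limsup\|\pi_K-\bar Q\|_{\rm TV}\le I(s)$ for every $s$. As $I(s)\to0$ when $s\to\infty$, the proof is complete.
\end{proof}

\appendix
\section{Two estimates on a single species}

Let $\xi$ take values in $\Z_{\ge0}$, with birth rate $(\xi+\alpha)b_t$ and death rate $\xi d_t$. The processes $b_t,d_t\ge0$ are bounded and predictable. In both lemmas, if the assumed inequalities hold only up to a stopping time, the conclusion holds on the event that this time has not yet come.

\begin{lemma}\label{low}
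If $b$ and $d$ are deterministic and $\xi_0=0$, then $\xi_t$ is Poisson with mean $M(t)W$, where $M'=(b-d)M+b$ and $M(0)=0$. The same holds with $M(0)>0$ if $\xi_0$ is Poisson with mean $M(0)W$. For any process with larger individual birth rate, smaller individual death rate and any initial value,
\[
\PP(\xi_t\le k)\le\e\,\Big(\frac{k+1}{M(t)}\Big)^\alpha,\qquad\text{where }M(0)=0 .
\]
\end{lemma}

\begin{proof}
The generating function $p(t,y)=\EE\,y^{\xi_t}$ solves
\[
\partial_tp=(y-1)\big[(by-d)\partial_yp+\alpha bp\big].
\]
Substitution shows that the solution is $(1+M(t)(1-y))^{-\alpha}$, which is the stated law. Markov's inequality with $y=k/(k+1)$ gives the bound. A process with the stated rates can be coupled so as to stay above this one.
\end{proof}

\begin{lemma}\label{up}
Suppose $b_t-d_t\le\bar f(t)$, where $\bar f$ is deterministic and bounded. Outside probability $\e^{-\ell}$, for all $t\le t_K$,
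\[
\xi_t\le3(\xi_0+\ell)\,\e^{\int_0^t\bar f}+C\ell\int_0^t\e^{\int_s^t\bar f}\dd s .
\]
\end{lemma}

\begin{proof}
For $0<y\le1$, the drift of $\e^{y\xi}$ is at most $\big(\xi(\bar fy+Cy^2)+C\big)\e^{y\xi}$, and we may take $C\ge\sup|\bar f|$. Let $\mu$ solve $\mu'=\bar f\mu+C$ with $\mu(0)=1+\xi_0/\ell$. Then $\mu\ge1$, and $\exp(\xi_t/\mu(t)-Ct)$ is a supermartingale that starts below $\e^\ell$. Since $Ct_K\le\ell$, the maximal inequality gives $\xi\le3\ell\mu$ on $[0,t_K]$ outside probability $\e^{-\ell}$.
\end{proof}

\end{document}
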